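# Pole slips and the accuracy of the swing equation for power grid resilience measures

Claude

*Autonomous unpublished manuscript*

## Abstract

Basin stability and survivability measure how well a power grid withstands large disturbances, and both are usually computed from the swing equation. Simulations by Auer et al. indicated that voltage dynamics leave survivability nearly unchanged, can strongly alter basin stability, and reveal desynchronization through large voltage deviations. We prove quantitative versions of these findings for lossless grids and show where they fail. Let $\varepsilon$ be the largest ratio of reactance to time constant in the 4th-order model. For every single-node perturbation that keeps the swing equation away from a pole slip, the peak frequencies of the two models agree up to a relative error $O(\varepsilon)$. For tight frequency bounds the survivabilities agree to the same order, apart from an exponentially small term. These estimates hold for infinite time, are independent of the size of the grid, and are sharp in $\varepsilon$. With pole slips no such estimate is possible. We construct a fixed, lightly loaded grid on which both measures equal one for the swing equation and are arbitrarily small for the 4th-order model, however slow the voltages are. Finally, we derive an explicit inequality between slipping and voltage depression that holds for every $\varepsilon$.

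## I. Introduction

We ask when the swing equation can be trusted to predict the response of a power grid to a large disturbance. Basin stability [2] and survivability [3] summarize this response by the probabilities of resynchronizing and of staying within frequency limits. Estimating them takes many trajectories, so one would like to use the simplest adequate model.

Auer et al. [1] compared the swing equation with a 4th-order machine model on the Scandinavian grid and on synthetic grids. Survivability barely changed, while basin stability dropped sharply at some nodes. They attributed the drop to fixed points that are destabilized by slow voltage drift. They also found that limit cycles always came with large voltage deviations, and concluded that frequency bounds make voltage bounds redundant. All of this evidence was numerical.

Later theory has mostly treated fixed points. Linear stability criteria are known for the third-order model [4,5]. Ishizaki et al. [6] characterized the convexity of the 4th-order energy function through a classical model obtained in the limit of fast voltages. For transients, Hellmann et al. [3] bounded the survivability of the linearized swing equation, and Wang et al. [7] bounded the effect of modelling errors on the response of a generator. We know of no rigorous comparison of the two nonlinear resilience measures across models. Continuity in the parameters does not supply one. The measures depend on the entire future of a trajectory, and large grids have no uniform spectral gap.

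We find that pole slipping decides the matter. Without it, the swing equation gives the correct asymptotic state and, up to $O(\varepsilon)$, the correct peak frequency (Theorem 1). Tight frequency bounds exclude nearly all other perturbations, which makes survivability robust (Theorem 2). With slipping, both measures can be almost maximally wrong, even while the voltages hardly move (Theorem 3). Steady slipping of a strong line, however, always shows in the voltage (Theorem 4).

Sections II and III define the models and the measures. Section IV contains the results, and the appendix constructs the grid of Theorem 3.

## II. Power grid models

### A. Swing equation

Consider a connected lossless grid of $N\ge2$ machines with line susceptances $B_{ij}>0$. Machine $i$ has inertia $M_i>0$, damping $D_i>0$, power input $P_i$, rotor angle $\phi_i$ and frequency deviation $\omega_i=\dot\phi_i$. Its complex voltage is $V_i=e^{i\phi_i}U_i$. The rotors obey

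$$M_i\dot\omega_i+D_i\omega_i=P_i-\sum_jB_{ij}|U_i||U_j|\sin\theta_{ij},\tag{1}$$

where $\theta_{ij}=\arg(V_i/V_j)$ is the line angle. In the swing equation each $U_i$ is frozen at its operating value $U_i^\star$. We write $K_{ij}=B_{ij}|U_i^\star||U_j^\star|$.

### B. 4th-order model

Now $U_i=E_{q,i}+iE_{d,i}$ evolves. Put $(LV)_i=\sum_jB_{ij}(V_i-V_j)$ and $I_{q,i}+iI_{d,i}=-ie^{-i\phi_i}(LV)_i$. With positive reactances $X$ and time constants $T$,

$$T_{d,i}\dot E_{q,i}=E_{f,i}-E_{q,i}+X_{d,i}I_{d,i},\qquad T_{q,i}\dot E_{d,i}=-E_{d,i}-X_{q,i}I_{q,i}.\tag{2}$$

Reference [1] prints the last term with a plus sign. We use the standard sign [9], for which the windings dissipate energy. The swing limit proposed in [1] is

$$\varepsilon:=\max_i\max\{X_{d,i}/T_{d,i},\,X_{q,i}/T_{q,i}\}\to0 .$$

For $x=(\phi,E_q,E_d)$ we use the usual energy function (see, e.g., [6]),

$$W(x)=\frac12\sum_{\text{lines}}B_{ij}|V_i-V_j|^2+\sum_i\left[\frac{(E_{q,i}-E_{f,i})^2}{2X_{d,i}}+\frac{E_{d,i}^2}{2X_{q,i}}-P_i\phi_i\right].$$

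Equations (1) and (2) then read

$$\mathsf M\ddot x+\mathsf R\dot x+\nabla W(x)=0,\qquad \mathsf M=\operatorname{diag}(M,0,0),\quad \mathsf R=\operatorname{diag}(D,T_d/X_d,T_q/X_q).\tag{3}$$

The swing equation consists of the angle components of (3).

Multiplying (2) by the voltages gives, at each node,

$$\frac{d}{dt}\left[\frac{T_dE_q^2}{2X_d}+\frac{T_qE_d^2}{2X_q}\right]=\frac{E_q(E_f-E_q)}{X_d}-\frac{E_d^2}{X_q}-\operatorname{Re}\big(\overline{V_i}(LV)_i\big).\tag{4}$$

Summing over nodes and using $L\ge0$ shows that the voltages are bounded. By (1), so are the frequencies.

### C. Regular grids

We compare the models at a common operating point $x^\star$, where $\nabla W(x^\star)=0$. Any fixed point $V^\star$ of the swing equation yields one if we set

$$\phi_i^\star=\arg(V^\star+X_qLV^\star)_i,\qquad E_{f,i}=\operatorname{Re}\big[e^{-i\phi_i^\star}(V^\star+X_dLV^\star)_i\big].\tag{5}$$

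Split $y=x-x^\star=(\psi,u)$ into angle and voltage deviations. With $\|\cdot\|$ the Euclidean norm, define

$$|y|_*^2=\sum_{\text{lines}}(\psi_i-\psi_j)^2+\|u\|^2 .$$

We call the grid **$A$-regular** if:

- (R1) all degrees are at most $A$, and all $M_i,D_i,B_{ij},|U_i^\star|,\cos\theta_{ij}^\star$ lie in $[1/A,A]$;
- (R2) $y^T\nabla^2W(x^\star)y\ge|y|_*^2/A$ for all $y$.

Only angle differences along lines enter (R2), so no spectral gap is assumed. Outside the appendix, $c$ and $C$ denote positive constants that depend on $A$ alone.

The energy of a line depends only on its *line variables* $(\phi_i-\phi_j,U_i,U_j)$. For bounded voltages its derivatives are bounded. Its second angle derivative is $B_{ij}|U_i||U_j|\cos\theta_{ij}$. Wherever this is at least $c$, Young's inequality bounds the Hessian form of the line from below by

$$\tfrac c2(\psi_i-\psi_j)^2-C(|u_i|^2+|u_j|^2).\tag{6}$$

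Thus (R1) implies (R2), with a larger $A$, once the reactances are below a threshold independent of $N$.

Condition (R2) also holds for arbitrary bounded reactances at the unloaded state $V=U=1$. There a line contributes

$$B_{ij}\big[(u_{q,i}-u_{q,j})^2+(\psi_i-\psi_j+u_{d,i}-u_{d,j})^2\big],$$

and the machine terms control $\|u\|^2$. By continuity, line by line, (R2) persists at light load uniformly in $N$.

## III. Stability measures

A perturbation $\xi=(\delta\phi,\delta\omega)$ displaces the angle and frequency of one node $k$ from the operating point. It is drawn uniformly from $X^0=[-\pi,\pi]\times[-\omega_{\max},\omega_{\max}]$. As in [1], voltages are not perturbed, and superscripts $(2)$ and $(4)$ label the models.

### A. Basin stability

The basin stability $\mu_B$ is the fraction of $X^0$ whose trajectories approach the set of stationary states, that is, $\omega(t)\to0$.

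A line with operating angle $\theta^\star\in(-\pi/2,\pi/2)$ carries the same power at the unstable angles $\pm\pi-\theta^\star$. We call $\xi$ **slip-free** if its *swing* trajectory stays between them with a margin:

$$|\theta_{ij}(t)+\theta_{ij}^\star|\le\pi-1/A\quad\text{on all lines, for all }t\ge0.\tag{7}$$

Here $\theta_{ij}=\theta_{ij}^\star+\psi_i-\psi_j$. This allows strongly nonlinear swings, including line angles beyond $\pi/2$.

### B. Survivability

Let $G(\xi)=\sup_{t\ge0}\max_i|\omega_i(t)|$ be the peak frequency. Given a bound $\omega_c$, a perturbation is a *survivor* if $G(\xi)<\omega_c$. The survivability $\mu_S$ is the fraction of survivors in $X^0$.

## IV. Results

We compare individual trajectories in Section IV A and the two measures in Section IV B. Section IV C turns to voltage bounds.

### A. General model differences

**Theorem 1.** *There is $\varepsilon_0(A)>0$ such that the following holds on every $A$-regular grid with $\varepsilon\le\varepsilon_0$. For every node $k$ and every slip-free $\xi$, the 4th-order trajectory returns to the operating point up to a common rotation, and*

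$$|G^{(4)}(\xi)-G^{(2)}(\xi)|\le C\varepsilon\,G^{(2)}(\xi),\qquad \sup_{t\ge0}\|U(t)-U^\star\|\le C\sqrt\varepsilon\,G^{(2)}(\xi).$$

The idea is to show that the peak occurs before a time that is independent of $N$ and $\varepsilon$. In either model the energy

$$\mathcal E=\tfrac12\omega^TM\omega+W-W^\star,\qquad W^\star=W(x^\star),$$

satisfies $\dot{\mathcal E}=-\dot y^T\mathsf R\dot y$. The first two lemmas below apply to both models.

**Lemma 1 (trapping).** *There is $r(A)>0$ such that, if $|y|_*<r$ and $\mathcal E<r^2/(4A)$ at some time, then from that time on*

$$y\cdot\nabla W\ge W-W^\star\ge|y|_*^2/(4A).$$

*Proof.* Moving every line variable by at most $r$ changes the Hessian form by at most $Cr|\cdot|_*^2$. For small $r$, (R2) therefore holds there with $2A$ in place of $A$. Convexity gives both inequalities on $|y|_*\le r$. The energy is too small to reach the boundary of this set. ∎

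**Lemma 2 (decay).** *If $y\cdot\nabla W\ge c(W-W^\star)\ge0$ for $t\ge t_1$, then for these times*

$$(t-t_1)\mathcal E(t)+u(t)^T\mathsf Ru(t)\le C\,(\mathcal E+y^T\mathsf Ry)\big|_{t_1}.$$

*Proof.* We adapt a standard device for damped motion in a convex potential [10]. Let

$$\mathcal L=\psi^TM\omega+\tfrac12y^T\mathsf Ry+2A^2\mathcal E .$$

Since $A^2D_i\ge M_i$, completing a square gives $\mathcal L\ge\frac12u^T\mathsf Ru$. Also $\mathcal L\le C(\mathcal E+y^T\mathsf Ry)$. By (3),

$$\dot{\mathcal L}=\omega^TM\omega-y\cdot\nabla W-2A^2\dot y^T\mathsf R\dot y\le-c\,\mathcal E .$$

Integrate and use that $\mathcal E$ is nonincreasing. ∎

**Lemma 3 (finite times).** *Fix $t_0\ge1$ and a bound on $|\xi|$. There is $C_0$, depending only on these and on $A$, such that for small $\varepsilon$ and $t\le t_0$,*

$$\|y^{(4)}-y^{(2)}\|+\|\omega^{(4)}-\omega^{(2)}\|\le C_0\varepsilon|\xi|,\qquad u^T\mathsf Ru+\sum_a\frac{u_a^2}{X_a}\le C_0\varepsilon|\xi|^2,$$

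*and $\|\partial_\xi^2\omega^{(2)}\|\le C_0$. Here $a$ runs over the $2N$ voltage components, and $X_a,T_a$ are the constants in the corresponding equation (2).*

*Proof.* Equation (2) has the form $T_a\dot u_a=-u_a-X_ag_a(y)$ with $g(0)=0$. Hence

$$u_a(t)=-\frac{X_a}{T_a}\int_0^te^{-(t-s)/T_a}g_a(y(s))\,ds.\tag{8}$$

While all $|u_a|\le1$, both $g$ and the forces in (1) are Lipschitz in the Euclidean norm with constant $C$, because degrees are bounded. Gronwall's inequality gives $\|y\|+\|\omega\|\le C_0|\xi|$. Then (8) gives $\|u\|\le C_0\varepsilon|\xi|$, so the condition $|u_a|\le1$ persists. Gronwall's inequality for the difference of the two rotor equations proves the first claim.

The Cauchy–Schwarz inequality in (8) gives $u_a^2/X_a\le\varepsilon\int_0^tg_a^2$ and $T_au_a^2/X_a\le\varepsilon t\int_0^tg_a^2$. Summing proves the second claim. For the third, differentiate (1) twice in $\xi$. The source term is bounded by $C\|\partial_\xi\psi\|^2$, so Gronwall's inequality applies again. ∎

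We also need the initial restoring force at the perturbed node,

$$f(\delta\phi)=\sum_jK_{kj}\big[\sin(\theta_{kj}^\star+\delta\phi)-\sin\theta_{kj}^\star\big].$$

For bounded $\xi$, the force on node $k$ changes by at most $C(G+\varepsilon|\xi|)$ during $0\le t\le1$. Integrating (1) over this interval gives

$$|f(\delta\phi)|\le C\big(G(\xi)+\varepsilon|\xi|\big).\tag{9}$$

For the swing equation the term in $\varepsilon$ is absent.

*Proof of Theorem 1.* Assume $\xi\ne0$, and consider the swing trajectory first. The forces are bounded, so $|\omega_j|\le C$ for $j\ne k$ and $|\omega_k-\delta\omega\,e^{-D_kt/M_k}|\le C$. A large $|\delta\omega|$ would therefore violate (7) before $t=1$. Thus $|\xi|\le C$.

With frozen voltages, $W-W^\star=\sum_{\text{lines}}w_{ij}(\psi_i-\psi_j)$, where $w_{ij}(0)=0$ and

$$w_{ij}'(\Delta)=2K_{ij}\cos(\theta_{ij}^\star+\Delta/2)\sin(\Delta/2).$$

The interval allowed by (7) contains $\Delta=0$, and on it $c\le w_{ij}'(\Delta)/\Delta\le C$. Consequently $W-W^\star$, $y\cdot\nabla W$ and $|y|_*^2$ are comparable along the trajectory. Lemma 2 and the monotonicity of $\mathcal E$ give

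$$\|\omega^{(2)}\|^2+|y^{(2)}|_*^2\le C|\xi|^2/(1+t).\tag{10}$$

Moreover $|f(\delta\phi)|\ge c|\delta\phi|$ and $G^{(2)}\ge|\delta\omega|$. With (9) and (10), this yields

$$c|\xi|\le G^{(2)}(\xi)\le C|\xi|.\tag{11}$$

Now consider the 4th-order trajectory at a time $t_0$. Taylor's formula gives $W-W^\star\le C|y|_*^2+\sum_au_a^2/(2X_a)$. By (10) and Lemma 3,

$$\mathcal E+|y|_*^2\le(C/t_0+C_0\varepsilon)|\xi|^2\quad\text{at }t=t_0 .$$

Choose $t_0(A)$ large and then $\varepsilon_0(A)$ small. Then Lemma 1 applies at $t_0$, and by (11) both models satisfy $\|\omega\|\le G^{(2)}/2$ for $t\ge t_0$. Lemma 3 and (11) now give the frequency estimate, and both peaks occur in $[0,t_0]$.

Finally, apply Lemma 2 with $t_1=t_0$. Its right-hand side is at most $C|\xi|^2$ by Lemma 3. Hence $\mathcal E\to0$, and so $\omega\to0$ and $|y|_*\to0$. Also $\|u\|^2\le\varepsilon\,u^T\mathsf Ru\le C\varepsilon|\xi|^2$ at all times. ∎

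### B. Basin stability and survivability

Let $p$ be the fraction of $X^0$ that is not slip-free. This number is determined by the swing equation alone. Theorem 1 implies $|\mu_B^{(4)}-\mu_B^{(2)}|\le p$ and, for every frequency bound,

$$\mu_S^{(2)}\big((1-C\varepsilon)\omega_c\big)-p\;\le\;\mu_S^{(4)}(\omega_c)\;\le\;\mu_S^{(2)}\big((1+C\varepsilon)\omega_c\big)+p .$$

For tight bounds we can remove $p$ and control the relative error, although the phase perturbations still cover the whole circle.

**Theorem 2.** *There are $\varepsilon_0(A),\omega_0(A)>0$ such that on every $A$-regular grid with $\varepsilon\le\varepsilon_0$, for every node, every $\omega_{\max}>0$ and every $0<\omega_c\le\omega_0$,*

$$\left|\frac{\mu_S^{(4)}}{\mu_S^{(2)}}-1\right|\le C\left(\varepsilon+e^{-c/\omega_c}\right).\tag{12}$$

*All 4th-order survivors, except a fraction at most $Ce^{-c/(\omega_c+\varepsilon)}$, return to the operating point and satisfy $\sup_t\|U-U^\star\|\le C\sqrt\varepsilon\,\omega_c$.*

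*Proof.* Write $\sum_jK_{kj}e^{i\theta_{kj}^\star}=\rho e^{i\beta}$. Then $f(\delta\phi)=\rho[\sin(\beta+\delta\phi)-\sin\beta]$. On the circle, $f$ vanishes at $0$ and at $\pi-2\beta$, with slopes $\kappa$ and $-\kappa$, where $\kappa=\rho\cos\beta\ge c$. A survivor has $|\delta\omega|<\omega_c$. By (9), it is of one of two kinds:

- *central*, with $|\xi|\le C\omega_c$;
- *remote*, with $\delta\phi$ within $C(\omega_c+\varepsilon)$ of $\pi-2\beta$ modulo $2\pi$.

*Central survivors.* Small perturbations are slip-free by Lemma 1, so their peaks occur in $[0,t_0]$. Apply the second-derivative bound of Lemma 3 to $\lambda\mapsto\omega_i^{(2)}(t;\lambda\xi)$, which vanishes at $\lambda=0$. For small $\xi$ and $0\le h\le1$, it gives with (11)

$$G^{(2)}((1-h)\xi)\le(1-h)G^{(2)}(\xi)+Ch|\xi|^2\le(1-h/2)\,G^{(2)}(\xi).$$

Take $h=C\varepsilon$ with $C$ large enough. By Theorem 1, the sets $S^{(2)},S^{(4)}\subset X^0$ of central survivors satisfy

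$$(1-h)S^{(2)}\subset S^{(4)},\qquad(1-h)S^{(4)}\subset S^{(2)}.$$

Their areas therefore have ratio $1+O(\varepsilon)$. By (11), each area is at least $c\,\omega_c\min(\omega_c,\omega_{\max})$.

*Remote survivors.* We show that two of them separate exponentially, using an indefinite energy in the manner of Chetaev's instability theorem [11]. We treat the 4th-order model. For the swing equation, omit the voltage components.

Take two remote survivors with the same $\delta\omega$. Lift their phases to a common neighbourhood of $\pi-2\beta$, and let $s$ be their difference. The difference $d(t)$ of the two trajectories solves

$$\mathsf M\ddot d+\mathsf R\dot d+H(t)d=0,$$

where $H(t)$ is the average of $\nabla^2W$ over the segment joining them.

Put $\tau=c_1/(\omega_c+\varepsilon)$ with $c_1(A)$ small. While all $|u_a|\le1$ we have $|g_a|\le C$. Then (8) gives $|u_a|\le C\min(X_a,\varepsilon t)$, and hence $|\dot u_a|\le C\varepsilon$. The angles move at speed at most $\omega_c$. So on $[0,\tau]$ the voltages remain bounded, (6) holds on every line not incident to $k$, and

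$$\dot H\le\Gamma\mathsf R,\qquad\Gamma=C(\omega_c+\varepsilon).$$

Set $\sigma(t)=\sigma_0-\Gamma t$ and $z=d\exp(-\int_0^t\sigma)$. Then

$$\mathsf M\ddot z+(\mathsf R+2\sigma\mathsf M)\dot z+Qz=0,\qquad Q=H+\sigma\mathsf R+(\sigma^2-\Gamma)\mathsf M.$$

Let $F=\dot z^T\mathsf M\dot z+z^TQz$. Initially,

$$F(0)=s^2\big[-\kappa+O(\omega_c+\varepsilon)+\sigma_0D_k+2\sigma_0^2M_k\big]\le-\kappa s^2/2$$

for a small $\sigma_0(A)$. Decrease $c_1$, $\omega_0$ and $\varepsilon_0$ so that $\sigma\ge\sigma_0/2$ and $\sigma^2\ge\Gamma$ on $[0,\tau]$. There $\dot Q=\dot H-\Gamma\mathsf R-2\sigma\Gamma\mathsf M\le0$, so $F$ is nonincreasing.

On the voltage components, $\sigma\mathsf R\ge\sigma_0/(2\varepsilon)$. This absorbs the negative voltage terms of all lines. By (6), only the angle differences at $k$ can then contribute negatively:

$$-\kappa s^2/2\ge F(\tau)\ge-C\sum_{j\sim k}\big(z_k(\tau)-z_j(\tau)\big)^2 .$$

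Thus some neighbour $j$ has $|d_k(\tau)-d_j(\tau)|\ge c|s|e^{\sigma_0\tau/2}$. Both trajectories survive, so the same quantity is at most $|s|+4\omega_c\tau$. For small $\omega_0$ and $\varepsilon_0$ it follows that

$$|s|\le C\omega_c\,e^{-c/(\omega_c+\varepsilon)}.$$

Integrate over $|\delta\omega|\le\min(\omega_c,\omega_{\max})$. The remote area is at most $Ce^{-c/(\omega_c+\varepsilon)}$ times the central area. Since $e^{-c/(\omega_c+\varepsilon)}\le e^{-c/(2\omega_c)}+C\varepsilon$, we obtain (12). The last assertion is Theorem 1 applied to the central survivors. ∎

**The order $\varepsilon$ is optimal.** Take two unloaded machines with $M=D=T=E_f=1$, $B_{12}=1/2$ and $X=\varepsilon$, and perturb only the phase. In the linearized equations, $\omega_1=-\omega_2$ and $E_{d,1}-E_{d,2}=\varepsilon\Omega$, where $\Omega=\omega_1-\omega_2$. Therefore

$$\ddot\Omega+(1+\varepsilon)\dot\Omega+\Omega=0,\qquad\Omega(0)=0,\quad\dot\Omega(0)=-\delta\phi .$$

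The peak of $|\Omega|$ is $|\delta\phi|e^{-\vartheta\cot\vartheta}$, with $\cos\vartheta=(1+\varepsilon)/2$. Nonlinear corrections are $O(|\xi|^2)$, because the peak occurs before $t_0$. As $\omega_c\to0$ and $\omega_{\max}/\omega_c\to0$, the ratio of the central areas tends to the inverse ratio of the linear peaks, which is

$$1+\left(\frac{4\pi}{9\sqrt3}-\frac13\right)\varepsilon+O(\varepsilon^2).$$

Remote survivors contribute only $O(e^{-c/\varepsilon})$. The first-order term is nonzero, so the frequency estimate of Theorem 1 and the estimate (12) are both of the best possible order.

The next result shows that the restrictions to slip-free perturbations and to tight bounds cannot be dropped.

**Theorem 3.** *Let $X_d,X_q,q>0$ and $0<\eta<1$. There are a regular grid with these reactances at all nodes, a node $k$, and bounds $0<\omega_{\max}<\omega_c$ with the following properties. All degrees are at most four, all $|U_i^\star|=1$, and all $|\theta_{ij}^\star|<\eta$. For $T_d=T$, $T_q=qT$ and every sufficiently large $T$,*

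$$\mu_B^{(2)}=\mu_S^{(2)}=1,\qquad\mu_B^{(4)}<\eta,\qquad\mu_S^{(4)}<\eta .$$

*Moreover, a fraction greater than $1-\eta$ of the 4th-order trajectories never resynchronize and yet satisfy $\sup_t\|U-U^\star\|<\eta$.*

The grid does not depend on $T$. Thus neither measure need converge to its swing value as $X/T\to0$, however light the load.

The proof is in the appendix. A typical perturbation makes one line slip and leaves a circulating flow in a ring. Such loop flows, and their creation by phase slips, were studied in [8]. In the swing equation the new state is stable. In the 4th-order model it slowly lowers the voltages, until a machine attached to the ring loses its fixed point. This makes rigorous a variant of the scenario sketched in [1].

### C. Voltage and asymptotic dynamics

Theorem 2 confirms that tight frequency bounds control the voltages. Theorem 3 shows that desynchronization need not cause a large voltage deviation. We now give a condition under which it must.

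Let $\langle\cdot\rangle$ denote the time average along a sequence of horizons tending to infinity, chosen so that all averages below converge. Define the *steadiness of slip* of a line by

$$\chi_{ij}=\langle\dot\theta_{ij}\rangle^2/\langle\dot\theta_{ij}^2\rangle\in[0,1],$$

with $\chi_{ij}=0$ if the denominator vanishes. Uniform rotation has $\chi=1$, and rare isolated slips have small $\chi$.

**Theorem 4.** *On any lossless grid with $E_{f,i}=1$ and $X_{q,i}\le X_{d,i}$, suppose that a 4th-order trajectory eventually satisfies $|V_j|\ge v>0$ at all nodes. Then at every node $i$,*

$$\frac1{v^2}\ge1+\frac{2X_{d,i}\sum_jB_{ij}\big(1-\sqrt{1-\chi_{ij}}\big)}{1+X_{d,i}\sum_jB_{ij}}.\tag{13}$$

*Proof.* Put $\zeta_i=1-\langle|V_i|^2\rangle$ and $s_i=\sum_jB_{ij}\langle|V_i-V_j|^2\rangle$. The first two terms on the right of (4) sum to at most $(1-|V_i|^2)/(2X_{d,i})$. For the third,

$$2\operatorname{Re}\big(\overline{V_i}(LV)_i\big)=\sum_jB_{ij}\big(|V_i-V_j|^2+|V_i|^2-|V_j|^2\big).$$

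Averaging (4) therefore gives $\zeta_i/X_{d,i}+(L\zeta)_i\ge s_i\ge0$. At a node where $\zeta$ is smallest, $(L\zeta)_i\le0$. Hence $\zeta\ge0$ everywhere. Together with $\zeta_i\le1-v^2$, this gives

$$s_i\le\Big(1/X_{d,i}+\sum_jB_{ij}\Big)(1-v^2).$$

Next, $\langle\dot\theta_{ij}e^{i\theta_{ij}}\rangle=0$, because the integrand is the derivative of a bounded function. Bessel's inequality for the constant function $1$ and the orthogonal pair $e^{i\theta_{ij}},\dot\theta_{ij}$ gives $|\langle e^{i\theta_{ij}}\rangle|^2+\chi_{ij}\le1$. Since $|V_i-V_j|^2\ge2v^2(1-\cos\theta_{ij})$,

$$s_i\ge2v^2\sum_jB_{ij}\big(1-\sqrt{1-\chi_{ij}}\big).$$

The two bounds on $s_i$ give (13). ∎

The parameters tabulated in [1] have $X_q<X_d$ and $X_dB_{ij}=0.070\times6=0.42$. Take $E_f=1$, and suppose that all lines at some node slip with $\chi\ge2/3$. Then (13) gives $v<0.895$, whatever the degree of the node and the rest of the network. Such a trajectory must leave the band $1\pm0.1$ pu. This offers an explanation for the correlation reported in [1]. In Theorem 3 the slipping lines have small $X_dB_{ij}$, so (13) forces only a small voltage drop there.

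## V. Conclusions and outlook

On regular lossless grids of any size, the swing equation predicts peak frequencies with relative error $O(X/T)$ as long as it stays away from a pole slip. The same holds for survivability under tight frequency bounds, up to an exponentially small term. After a slip, convergence in the swing equation no longer guarantees resynchronization in the 4th-order model. This suggests running the swing equation first and reserving the detailed model for trajectories that violate (7).

The constants in Theorems 1 and 2 are not optimized, and we have not shown that the numerical parameters of [1] lie below $\varepsilon_0$ and $\omega_0$. Theorem 4 applies to those parameters directly. The grid of Theorem 3 uses machines of very different sizes and carefully chosen loads. We do not know whether identical machines admit an equally strong example. Line losses and voltage regulators break the structure (3) and need other methods.

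## Appendix: Construction of the grid in Theorem 3

We use a standard fact about slowly varying systems [11, Sec. 9.6].

**Tracking.** Let $\dot z=h(z,p(t))+g(t)$ with $h$ smooth. Let $\Phi(p)$ be a smooth family of zeros of $h(\cdot,p)$ with Hurwitz Jacobians, for $p$ in a compact set $\Pi$. If $|z(0)-\Phi(p(0))|$, $|\dot p|$ and $|g|$ are at most a sufficiently small $\delta$, then $|z-\Phi(p)|=O(\delta)$ for as long as $p\in\Pi$.

To see this, use the quadratic Lyapunov function of the linearization at $\Phi(p)$. With $e=z-\Phi(p)$, its derivative is at most $-c|e|^2+C\delta|e|$ near $e=0$.

Parameters are chosen in the order $\bar w,\bar m,n,\Lambda,\omega_c,\nu,\delta,b,T$. Ring angles are taken modulo a common rotation.

### 1. A ring that stores slips

Take a ring of $n$ nodes with $B=1$, $P=0$ and $V^\star=1$. The adjacent nodes $1$ and $n$ have $M=\Lambda^2$ and $D=\Lambda$, with $\Lambda\ge1$. All other nodes have $M=D=1$. Perturb $k=n$ with $\delta\omega=w/\Lambda$ and $|w|\le\bar w$, so that $\omega_{\max}=\bar w/\Lambda$.

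The *$m$-twisted state* has $\phi_{i+1}-\phi_i\equiv2\pi m/n$. For $|m|<n/4$ it is a nondegenerate local minimum of the swing potential.

*Claim.* There are $\bar w$ and $\bar m$ such that, for all large $n$ and then all large $\Lambda$, a compact set $\mathcal K\subset X^0$ of relative area greater than $1-\eta$ lies in the swing basins of the twisted states with $1\le|m|\le\bar m$.

*Proof.* Consider first the pendulum $\Theta''+\Theta'+2\sin\Theta=0$ with $\Theta(0)=\delta\phi$ and $\Theta'(0)=w$. Almost every solution tends to a sink $2\pi m$. If $|w|$ exceeds a fixed constant, $|\Theta|$ passes $3\pi$ before $\Theta'$ can vanish. Once $\Theta'$ has vanished, the energy is too small to cross a saddle. Hence $m\ne0$. So for large $\bar w$ and $\bar m$, the sinks with $1\le|m|\le\bar m$ attract a fraction greater than $1-\eta$ of the initial conditions.

Now consider

$$\Theta''+\Theta'+2\sin\Theta+2\sin\frac{\Theta}{n-1}=0.\tag{14}$$

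By continuity and local stability, each of these initial conditions tends under (14) to the sink $2\pi m(n-1)/n$ once $n$ is large. It does so with $|\Theta|<(n-1)\pi/2$ throughout. By Fatou's lemma, the fraction with these two properties exceeds $1-\eta$ for all large $n$.

Equation (14) is the reduced equation of the ring as $\Lambda\to\infty$, in the slow time $t/\Lambda$ and with $\Theta=\phi_n-\phi_1$. On the slow manifold the light nodes interpolate linearly between $\phi_1$ and $\phi_n$. This configuration is exponentially stable for $|\Theta|<(n-1)\pi/2$.

We check that the initial layer reaches this manifold. Fix the heavy nodes and let $|\delta\phi|<\pi$. The chain between them starts with energy $1-\cos\delta\phi<2$, so none of its line angles reaches $\pm\pi$. At an equilibrium of the chain, these angles have equal sines, hence equal signs, and they sum to $\delta\phi$. If one exceeded $\pi/2$ in modulus, it and any other would already sum to at least $\pi$ in modulus. So all are equal, and LaSalle's principle gives convergence to the linear interpolation.

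Tikhonov's theorem [11, Ch. 11] now shows that the ring follows (14) on bounded slow time intervals as $\Lambda\to\infty$. In the reduced system the sum of the two slow velocities decays exponentially. At a large slow time, the ring is therefore close to the twisted state and has small kinetic energy. The depth of that potential well is independent of $\Lambda$, so the ring is trapped and converges. A second use of Fatou's lemma, followed by the choice of a compact subset, proves the claim. ∎

### 2. Machines that sense the twist

Take $n$ to be a large multiple of $2\,\bar m!$. With $E_f=1$, the 4th-order ring has a twisted fixed point $x^m$ with $E_d=0$ and

$$E_q=v_m:=\big[1+2X_d\big(1-\cos(2\pi m/n)\big)\big]^{-1}<1.$$

For each $m=1,\dots,\bar m$, add two machines $(m,+)$ and $(m,-)$ with

$$M=b\nu^2,\qquad D=b\nu,\qquad P=\pm b\,p_m,\qquad p_m=\eta(1+v_m)/2,$$

where $0<b\le1$. Join each of them to ring node $j_m=m+1$ with susceptance $b(1+\eta)$, and to ring node $j_m'=j_m+n/(2m)$ with susceptance $b$. For large $n$ these ring nodes are distinct and light, so all degrees are at most four.

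An added machine $\ell=(m,\pm)$ obeys

$$\nu^2\dot\omega_\ell+\nu\omega_\ell=\pm p_m-\operatorname{Im}\big(V_\ell\overline{Z_m}\big),\qquad Z_m=(1+\eta)V_{j_m}+V_{j_m'}.\tag{15}$$

At the operating point, set $V^\star=1$ on the ring and

$$V_\ell^\star=\exp\!\Big(\pm i\arcsin\frac{p_m}{2+\eta}\Big).$$

The flows of each pair cancel at the ring, and all line angles are below $\eta$. Equation (5) gives $E_f=1+O(b)$ and $U^\star=1+O(b)$. The added lines satisfy (6) with both terms multiplied by $b$, so the grid is regular for small $b$.

### 3. The swing equation always recovers

The force on a ring node is at most $6$. Ring frequencies are therefore bounded by $\max(\omega_{\max},6)$, independently of $\nu$ and $b$. Since all $|V_j|=1$, we always have $|Z_m|\ge\eta>p_m$. So for frozen $Z_m$, equation (15) has the exponentially stable equilibrium

$$\arg V_\ell=\arg Z_m\pm\arcsin(p_m/|Z_m|),$$

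and the machine starts there.

In the time $t/\nu$, the parameter $Z_m$ moves at speed $O(\nu)$ in a compact annulus. By tracking, the angle error and $\nu\omega_\ell$ are $O(\nu)$. All frequencies are thus bounded independently of $\xi\in X^0$, of $b$ and of small $\nu$. Choose $\omega_c$ above this bound. Then $\mu_S^{(2)}=1$.

Tracking also bounds $\phi_{(m,+)}-\phi_{(m,-)}$ for all time. Hence $\sum_iP_i\phi_i$ is bounded, the energy is bounded below, and $\int_0^\infty\|\omega\|^2dt<\infty$. Since $\dot\omega$ is bounded, $\omega\to0$. Thus $\mu_B^{(2)}=1$.

Now fix $\nu$ so small that, in addition,

$$\eta(1-v_m)/(4\nu)>\omega_c\qquad(1\le m\le\bar m).\tag{16}$$

### 4. The 4th-order model fails on $\mathcal K$

Summing (4) bounds the voltages uniformly in $T$ and $b$. Hence $\dot U=O(1/T)$, the added machines exert forces $O(b)$ on the ring, and their own voltages stay at $1+O(b)$.

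Fix $m$ with $1\le|m|\le\bar m$. Let $W_0\ge0$ be the potential of the bare ring with $E_f=1$. By Section II C and the proof of Lemma 1, there are $r_1,c_2>0$, independent of $n$, such that for large $n$

$$\nabla^2W_0\ge c_2|\cdot|_*^2\quad\text{on }\mathcal B=\{|x-x^m|_*\le r_1\}.$$

The twisted state of the swing equation lies at distance $O(n^{-3/2})$ from $x^m$. Its potential is $h_m=n(1-\cos(2\pi m/n))=O(1/n)$. The convex set $\{x\in\mathcal B:W_0\le2h_m\}$ therefore has diameter $O(n^{-1/2})$. We take $n$ so large that this set lies in the interior of $\mathcal B$ and has diameter below $\eta/2$.

Let $\Pi$ be its projection onto the ring voltages. For $U\in\Pi$, the potential has a unique minimizing angle configuration $\Phi(U)$ in $\mathcal B$. This is a smooth family of exponentially stable equilibria of the rotor equations. The reduced potential $\overline W(U)=W_0(\Phi(U),U)$ is strongly convex, with its minimum at $U\equiv v_m$. It equals $h_m$ at $U\equiv1$ and $2h_m$ on $\partial\Pi$.

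Fix a small $\delta$. By compactness there is a time $t_1$ at which every bare-ring swing trajectory from $\mathcal K$ is within $\delta$ of its twisted state. For small $b$ and all large $T$, with $b,1/T\le\delta$, the ring of the full 4th-order grid follows these trajectories within $\delta$ up to $t_1$.

After $t_1$, tracking gives $\phi-\Phi(U)=O(\delta)$ as long as $U\in\Pi$. The ring voltages then obey

$$T\operatorname{diag}(1/X_d,\,q/X_q)\,\dot U=-\nabla\overline W(U)+O(\delta).$$

By strong convexity,

$$T\frac{d\overline W}{dt}\le-c\,(\overline W-\min\overline W)+C\delta^2,$$

with $c$ and $C$ independent of $\delta$, $b$ and $T$. For small $\delta$, the voltages cannot leave $\Pi$. This gives $\|U-U^\star\|<\eta$ for all time. It also shows that the ring eventually stays within $O(\delta)$ of $x^m$.

In $x^m$, the nodes $j_{|m|}$ and $j_{|m|}'$ are in antiphase. For $\ell=(|m|,+)$ and small $\delta$, we thus eventually have

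$$|V_\ell||Z_{|m|}|\le\eta v_m+O(\delta)\le p_{|m|}-\eta(1-v_m)/4 .$$

By (15) and (16), $\liminf_{t\to\infty}\omega_\ell>\omega_c$. No perturbation in $\mathcal K$ survives or resynchronizes, which proves Theorem 3. ∎
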